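\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,lmodern,hyperref}

\newcommand\Aut{\mathrm{Aut}}
\newcommand\bfO{\mathbf{O}}
\newcommand\Nor{\mathbf{N}}
\newcommand\dist{\mathrm{dist}}
\newcommand\ZZ{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Half-arc-transitive covers]{An elementary construction of half-arc-transitive covers of tetravalent graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spiga and Xia proved that a finite connected tetravalent graph with a half-arc-transitive nonabelian simple group $T$ of automorphisms has, for each suitable prime $p$, a half-arc-transitive normal cover whose automorphism group is a $p$-group extended by $T$. Their argument rests on the classification of finite simple groups and on a lifting theorem of Poto\v{c}nik and Spiga. We give a short proof that uses neither, and needs only textbook facts on graphs and free groups. It constructs covers with prescribed automorphism group for every finite $3$-edge-connected graph, every group of automorphisms and every prime.
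\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are simple, and an \emph{arc} is an ordered pair of adjacent vertices. A group of automorphisms of a graph is \emph{half-arc-transitive} if it has one orbit on vertices, one orbit on edges and more than one orbit on arcs. A graph $\Gamma$ is \emph{half-arc-transitive} if its full automorphism group $\Aut(\Gamma)$ is, and the \emph{vertex stabilizer} of $\Gamma$ then means the stabilizer of a vertex in $\Aut(\Gamma)$.

Maru\v{s}i\v{c} and Nedela~\cite{MN} described the vertex stabilizers of half-arc-transitive groups on connected tetravalent graphs; these are now called concentric groups. Realizing such a stabilizer in a half-arc-transitive \emph{graph} is harder, because all further automorphisms have to be excluded. Spiga and Xia~\cite{SX} did this by passing to covers. The list of realized stabilizers was later extended by Xia, Zhang and Zhou~\cite{XZZ}, and J.-X.~Zhou~\cite{Zhou} has shown that every nontrivial concentric group occurs.

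For a group $N$ of automorphisms of $\Gamma$, the quotient $\Gamma/N$ has the $N$-orbits as vertices, two orbits being adjacent when some edge of $\Gamma$ joins them. The largest normal $p$-subgroup of a finite group $A$ is written $\bfO_p(A)$, and $m_2$ is the largest power of $2$ dividing $m$. Our purpose is to give an elementary proof of the main theorem of~\cite{SX}.

\begin{theorem}[Spiga--Xia]\label{ThmSX}
Suppose that a nonabelian simple group $T\leqslant\Aut(\Sigma)$ is half-arc-transitive on a finite connected tetravalent graph $\Sigma$, and that $p>|T|_2$ is a prime not dividing $|T|$. Then some finite connected tetravalent graph $\Gamma$ has the following properties, where $A=\Aut(\Gamma)$:
\begin{enumerate}[{\rm (a)}]
\item $\Gamma$ is half-arc-transitive;
\item the vertex stabilizers in $A$ and in $T$ are isomorphic;
\item $\bfO_p(A)\neq1$, $A/\bfO_p(A)\cong T$ and $\Gamma/\bfO_p(A)\cong\Sigma$.
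\end{enumerate}
\end{theorem}

The proof in~\cite{SX} starts from a theorem of Poto\v{c}nik and Spiga~\cite{PS}, which provides a cover along which $T$ lifts and no other automorphism of $\Sigma$ does. That theorem depends on work of Bryant and Kov\'acs~\cite{BK} on Lie representations. Automorphisms of the cover that do not preserve the fibres are then ruled out by a case analysis. This analysis uses a classification of primitive groups~\cite{LL}, the structure of tetravalent $2$-arc-transitive graphs, and an inspection of the finite simple groups.

We avoid all of these tools by choosing the cover differently. The argument then makes no use of the valency, the structure of $T$ or the size of $p$, and it gives the following result. The covering terminology is recalled in Section~\ref{sec:cover}.

\begin{theorem}\label{ThmLift}
Let $\Sigma$ be a finite $3$-edge-connected graph, let $T\leqslant\Aut(\Sigma)$ and let $p$ be a prime. Then there are regular covering projections $\Gamma\to\Sigma$, with $\Gamma$ finite, connected and of arbitrarily large order, such that the covering group is a nontrivial $p$-group and $\Aut(\Gamma)$ is the lift of $T$.
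\end{theorem}

For simple $3$-edge-connected graphs this confirms the conjecture at the end of~\cite{PS}. It also removes the need for a simple group in the applications to vertex stabilizers. In view of~\cite{Zhou}, no novelty is claimed for the next statement.

\begin{corollary}\label{CorStab}
The vertex stabilizer of any half-arc-transitive group of automorphisms of a finite connected tetravalent graph is also the vertex stabilizer of infinitely many finite connected tetravalent half-arc-transitive graphs.
\end{corollary}

Following~\cite{PS}, we work in the universal cover and treat two kinds of unwanted automorphisms separately. Those that induce an automorphism of $\Sigma$ outside $T$ are excluded by a single element of the fundamental group, found by the familiar device of taking iterated commutators (Lemma~\ref{LemBreak}). Those that do not preserve the fibres are excluded by the maximum principle (Lemma~\ref{LemNormal}).

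The second step has a close precedent for the infinite maximal abelian cover of a graph. Under mild conditions, its covering transformations are exactly its automorphisms of bounded displacement. This goes back to Eon~\cite{Eon}. Can\c{c}ado, Coutinho and Spier~\cite{CCS} recently proved it by applying the maximum principle to the harmonic coordinates of Kotani and Sunada~\cite{KS}, and the maximum principle plays the same role here. In a finite graph every automorphism has bounded displacement, so we recognize the covering group in another way: it is the kernel of the action on the flows that sum to zero along all short closed walks.

Theorem~\ref{ThmLift} is proved in Section~\ref{sec:cover}, and Theorem~\ref{ThmSX} and Corollary~\ref{CorStab} are deduced in Section~\ref{sec:hat}. Section~\ref{sec:remarks} comments on the hypotheses.

\section{Proof of Theorem~\ref{ThmLift}}\label{sec:cover}

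Fix $\Sigma$, $T$ and $p$ as in Theorem~\ref{ThmLift}. Thus $\Sigma$ has at least two vertices and stays connected when any two edges are deleted. In particular, every vertex has valency at least $3$.

We first recall the standard covering theory; see~\cite[Sections~1.3, 1.A and~2.A]{Hatcher} and~\cite[Section~2]{PS}. A \emph{covering projection} $\wp\colon\Gamma\to\Sigma$ of connected graphs is a homomorphism that is bijective on each neighborhood. An automorphism $g$ of $\Gamma$ is a \emph{lift} of $t\in\Aut(\Sigma)$ if $\wp(v^g)=\wp(v)^t$ for all vertices $v$, and the \emph{lift of $T$} consists of all lifts of elements of $T$. The lifts of the identity form the \emph{covering group}, which is semiregular on vertices. The projection is \emph{regular} if this group is transitive on each fibre.

Let $X$ be the universal covering tree of $\Sigma$ and let $F$ be the covering group of $X\to\Sigma$. For $N\unlhd F$, the natural map $X/N\to\Sigma$ is a regular covering projection with covering group $F/N$. Every automorphism of $X/N$ lifts to $X$, and
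\begin{equation}\label{EqnAut}
\Aut(X/N)=\Nor_{\Aut(X)}(N)/N.
\end{equation}
Put $B=\Nor_{\Aut(X)}(F)$, so that $B/F=\Aut(\Sigma)$, and define $G\leqslant B$ by $G/F=T$. We are looking for a subgroup $N\unlhd F$ of $p$-power index whose normalizer in $\Aut(X)$ is $G$.

A \emph{flow} on a graph is a real function $f$ on the arcs such that
\[
f(u,v)=-f(v,u)\quad\text{for every arc $(u,v)$,}\qquad
\sum_{v\sim u}f(u,v)=0\quad\text{for every vertex $u$.}
\]
Automorphisms act on flows by the rule $f^g(e^g)=f(e)$. A closed walk $W$ in $\Sigma$ defines an integer flow $z_W$, whose value on an arc $e$ is the number of times $W$ traverses $e$ minus the number of times it traverses the reverse of $e$. For $y\in F$, a walk in $X$ from any vertex $\alpha$ to $\alpha^y$ projects to a closed walk in $\Sigma$. The flow of this closed walk depends only on $y$, and we denote it by $z_y$. The map $y\mapsto z_y$ is a homomorphism from $F$ onto the group of integer flows on $\Sigma$, and $z_{y^b}=(z_y)^b$ for $b\in B$.

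The group $F$ is free of rank $r=|E(\Sigma)|-|V(\Sigma)|+1\geqslant3$. A spanning tree of $\Sigma$ gives a free basis $x_1,\dots,x_r$ such that the $z_{x_i}$ are the flows of the fundamental cycles, and so take values in $\{0,1,-1\}$. Put
\[
x=x_1x_2^{3}x_3^{9}\cdots x_r^{3^{r-1}},
\]
and note that $x,x_2,\dots,x_r$ is again a free basis of $F$.

\begin{lemma}\label{LemFlow}
The flow $z_x$ takes distinct values on distinct arcs of $\Sigma$.
\end{lemma}

\begin{proof}
Let $e\neq e'$ be arcs. Deleting their underlying edges leaves $\Sigma$ connected, so $e$ followed by a path in what remains is a closed walk $W$ with $z_W(e)=1$ and $z_W(e')\leqslant0$. Since the $z_{x_i}$ generate the integer flows, $z_{x_i}(e)\neq z_{x_i}(e')$ for some $i$. Now $z_x=\sum_i3^{i-1}z_{x_i}$, and expansions in base $3$ with digits $0,1,-1$ are unique. Hence $z_x(e)\neq z_x(e')$.
\end{proof}

The next lemma uses two classical facts about a nonabelian free group.
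\begin{enumerate}[{\rm (F1)}]
\item Every nontrivial element lies outside some normal subgroup of finite $p$-power index (Iwasawa; see~\cite[6.1.9]{Robinson}).
\item Every nontrivial normal subgroup has trivial centralizer.
\end{enumerate}
For (F2), recall that centralizers of nontrivial elements are cyclic. A counterexample would therefore be infinite cyclic, with a cyclic centralizer of index at most $2$. This is impossible, as the squares of two basis elements do not commute.

\begin{lemma}\label{LemBreak}
There exist a subgroup $M\leqslant F$ and an element $w\in F'\setminus M$ such that $M\unlhd G$, the quotient $F/M$ is a finite $p$-group, and $w^b\in M$ for all $b\in B\setminus G$.
\end{lemma}

\begin{proof}
Let $K$ be the normal closure of $x$ in $F$. Then $F/K$ is free of rank $r-1\geqslant2$, and in particular $F'\nleqslant K$.

We claim that $K^b\nleqslant K$ for every $b\in B\setminus F$. Suppose that $b\in B$ and $x^b\in K$. Then $(z_x)^b$ is a multiple of $z_x$. These two nonzero flows have the same set of values, so $(z_x)^b=\pm z_x$. By Lemma~\ref{LemFlow}, $b$ maps each arc of $\Sigma$ to itself or to its reverse. Thus $b$ fixes every edge of $\Sigma$, hence every vertex, and so $b\in F$. This proves the claim.

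If $Y_1$ and $Y_2$ are normal subgroups of $F$ not contained in $K$, then (F2) applied to $F/K$ gives $[Y_1,Y_2]\nleqslant K$, whence $Y_1\cap Y_2\nleqslant K$. As $|B:F|$ is finite, there are only finitely many subgroups $K^b$, and they are normal in $F$. We may therefore choose
\[
w\in F'\cap\bigcap_{b\in B\setminus F}K^b\qquad\text{with}\quad w\notin K.
\]
By (F1) applied to $F/K$, there is a subgroup $L\unlhd F$ of finite $p$-power index with $K\leqslant L$ and $w\notin L$. Let $M=\bigcap_{g\in G}L^g$. This is an intersection of finitely many normal subgroups of $F$ of $p$-power index, so $F/M$ is a finite $p$-group. Clearly $M\unlhd G$ and $w\notin M$. Finally, let $b\in B\setminus G$. For each $g\in G$ we have $gb^{-1}\notin F$, so $w\in K^{gb^{-1}}$ and $w^b\in K^g\leqslant L^g$. Hence $w^b\in M$.
\end{proof}

\begin{lemma}\label{LemNormal}
Let $\wp\colon\Gamma\to\Sigma$ be a regular covering projection with covering group $P$, where $\Gamma$ is finite and connected. Suppose that, for some positive integer $d$,
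\begin{enumerate}[{\rm (i)}]
\item $P$ is generated by elements $g$ with $\dist(v,v^g)\leqslant d$ for all vertices $v$ of $\Gamma$;
\item $z_{\wp(W)}=0$ for every closed walk $W$ in $\Gamma$ of length at most $2d+2$.
\end{enumerate}
Then $P\unlhd\Aut(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\mathcal{U}$ be the set of flows on $\Gamma$ that sum to zero along every closed walk of length at most $2d+2$. The group $\Aut(\Gamma)$ acts on $\mathcal{U}$, and we show that $P$ is the kernel of this action.

The function $z_x\circ\wp$ is a flow on $\Gamma$, and it lies in $\mathcal{U}$ by~(ii). If $g\in\Aut(\Gamma)$ fixes it, then Lemma~\ref{LemFlow} gives $\wp(e^g)=\wp(e)$ for every arc $e$, that is, $g\in P$. So the kernel is contained in $P$.

Conversely, let $g$ be one of the generators in~(i) and let $f\in\mathcal{U}$. For each vertex $v$, choose a walk $W_v$ of length at most $d$ from $v$ to $v^g$, and let $h(v)$ be the sum of $f$ along $W_v$. Given an arc $(u,v)$, follow $(u,v)$, then $W_v$, then $(v^g,u^g)$, and then $W_u$ backwards. This closed walk has length at most $2d+2$, so
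\begin{equation}\label{EqnSquare}
f(u^g,v^g)-f(u,v)=h(v)-h(u).
\end{equation}
Summing over the neighbors $v$ of $u$, and using that $f$ is a flow, we obtain
\[
\sum_{v\sim u}\bigl(h(v)-h(u)\bigr)=0.
\]
Thus if $h$ attains its maximum at $u$, then it also does so at every neighbor of $u$. As $\Gamma$ is finite and connected, $h$ is constant, and~\eqref{EqnSquare} shows that $g$ fixes $f$. So $P$ is contained in the kernel.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmLift}$]
Take $M$ and $w$ from Lemma~\ref{LemBreak}. Since $M$ has finite index in $F$, its orbits on $V(X)$ have a finite set $R$ of representatives. Let
\[
d=\max\{\dist_X(\alpha,\alpha^{x_i})\mid\alpha\in R,\ 1\leqslant i\leqslant r\},
\]
and let $q$ be any power of $p$ greater than $2d+2$. Writing $F^q$ for the subgroup generated by the $q$th powers in $F$, put
\[
N=M\cap F'F^q,\qquad\Gamma=X/N,\qquad P=F/N.
\]
Then $N\unlhd G$, and the natural map $\wp\colon\Gamma\to\Sigma$ is a regular covering projection with covering group $P$. As $F/F'F^q\cong(\ZZ/q\ZZ)^r$, the group $P$ is a finite $p$-group of order at least $q^r$. So $\Gamma$ is finite and connected, and its order tends to infinity with $q$.

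We check the conditions of Lemma~\ref{LemNormal}. Since $[M,F]\leqslant M\cap F'\leqslant N$, the subgroup $M/N$ is central in $P$. For each generator $g=x_iN$ of $P$, the distance $\dist_\Gamma(v,v^g)$ is therefore constant as $v$ runs over an orbit of $M/N$. Each such orbit contains the image of a vertex in $R$, where this distance is at most $d$. This gives~(i).

A closed walk $W$ in $\Gamma$ lifts to a walk in $X$ from some $\alpha$ to $\alpha^y$ with $y\in N\leqslant F'F^q$. Hence all values of $z_{\wp(W)}=z_y$ are divisible by $q$. If $W$ has length at most $2d+2$, then these values are less than $q$ in absolute value, and so they vanish. This gives~(ii).

Consequently $F/N\unlhd\Aut(\Gamma)$, and~\eqref{EqnAut} yields
\[
G\leqslant\Nor_{\Aut(X)}(N)\leqslant B.
\]
If $b\in B\setminus G$, then $w^b\in M\cap F'\leqslant N$ while $w\notin N$, so $b$ does not normalize $N$. Therefore $\Nor_{\Aut(X)}(N)=G$, and $\Aut(\Gamma)=G/N$ is the lift of $T$.
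\end{proof}

\section{Proofs of Theorem~\ref{ThmSX} and Corollary~\ref{CorStab}}\label{sec:hat}

\begin{proof}[Proof of Theorem~$\ref{ThmSX}$ and Corollary~$\ref{CorStab}$]
Let $T$ be any half-arc-transitive group of automorphisms of a finite connected tetravalent graph $\Sigma$, and let $p$ be any prime. The edge connectivity of a finite connected vertex-transitive graph equals its valency~\cite[Lemma~3.3.3]{GR}, so Theorem~\ref{ThmLift} applies. Let $\wp\colon\Gamma\to\Sigma$ be one of the projections it provides, with covering group $P$, and put $A=\Aut(\Gamma)$. Then $\Gamma$ is finite, connected and tetravalent, $\Gamma/P\cong\Sigma$, and $A$ induces $T$ on $\Sigma$ with kernel $P$.

The group $P$ is transitive on the fibre over each vertex, edge and arc of $\Sigma$. Hence the orbits of $A$ on vertices, edges and arcs are the preimages of those of $T$, which proves~(a). For a vertex $v$ of $\Gamma$, the natural map $A_v\to T_{\wp(v)}$ is bijective because $P$ is regular on the fibre containing $v$. This proves~(b). It also proves Corollary~\ref{CorStab}, as $\Gamma$ can be taken arbitrarily large.

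If $T$ is nonabelian simple, then $\bfO_p(A/P)=1$. Hence $\bfO_p(A)=P\neq1$, and~(c) follows.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof shows that Theorem~\ref{ThmSX} holds for every prime $p$, and that the simplicity of $T$ can be replaced by the condition $\bfO_p(T)=1$. For each fixed prime it gives infinitely many graphs $\Gamma$.

The $3$-edge-connectivity in Theorem~\ref{ThmLift} serves only to give Lemma~\ref{LemFlow} and the lower bounds on the valencies and on $r$. Some hypothesis is necessary, since every finite connected cover of a cycle is a cycle and so has dihedral automorphism group. The conjecture in~\cite{PS} assumes only that $\Aut(\Sigma)$ acts faithfully on the integer flows, and it allows loops and multiple edges. We have not treated those remaining cases.

\begin{thebibliography}{99}

\bibitem{BK}
R.~M.~Bryant and L.~G.~Kov\'acs, Lie representations and groups of prime power order, \emph{J. London Math. Soc. (2)} 17 (1978), 415--421.

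\bibitem{CCS}
F.~Can\c{c}ado, G.~Coutinho and T.~J.~Spier, Complete characterization of graphs with common maximal abelian cover, arXiv:2611.22993 (2026).

\bibitem{Eon}
J.-G.~Eon, Infinite geodesic paths and fibers, new topological invariants in periodic graphs, \emph{Acta Cryst. A} 63 (2007), 53--65.

\bibitem{GR}
C.~Godsil and G.~Royle, \emph{Algebraic Graph Theory}, Springer, New York, 2001.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, Cambridge, 2002.

\bibitem{KS}
M.~Kotani and T.~Sunada, Standard realizations of crystal lattices via harmonic maps, \emph{Trans. Amer. Math. Soc.} 353 (2001), 1--20.

\bibitem{LL}
C.~H.~Li and X.~Li, On permutation groups of degree a product of two prime-powers, \emph{Comm. Algebra} 42 (2014), 4722--4743.

\bibitem{MN}
D.~Maru\v{s}i\v{c} and R.~Nedela, On the point stabilizers of transitive groups with non-self-paired suborbits of length~$2$, \emph{J. Group Theory} 4 (2001), 19--43.

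\bibitem{PS}
P.~Poto\v{c}nik and P.~Spiga, Lifting a prescribed group of automorphisms of graphs, \emph{Proc. Amer. Math. Soc.} 147 (2019), 3787--3796; arXiv:1801.02340.

\bibitem{Robinson}
D.~J.~S.~Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, New York, 1996.

\bibitem{SX}
P.~Spiga and B.~Xia, Constructing infinitely many half-arc-transitive covers of tetravalent graphs, \emph{J. Combin. Theory Ser. A} 180 (2021), 105406; arXiv:1912.10695.

\bibitem{XZZ}
B.~Xia, Z.~Zhang and S.~Zhou, Determining the vertex stabilizers of $4$-valent half-arc-transitive graphs, arXiv:2502.12763 (2025).

\bibitem{Zhou}
J.-X.~Zhou, On tetravalent half-arc-transitive graphs, arXiv:2508.21336 (2025).

\end{thebibliography}

\end{document}
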